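\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\title[Multiplication by almost semi-meromorphic currents]{Multiplication by almost semi-meromorphic currents via iterated residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}[thm]{Remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\w}{\wedge}
\newcommand{\pv}[1]{\Big[\frac{1}{#1}\Big]}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
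We give a short proof of the theorem of Andersson and Wulcan that a pseudomeromorphic current on a reduced analytic space can be multiplied by any almost semi-meromorphic current. The idea is to multiply first and take residues afterwards. Beyond standard facts, the proof uses only Hironaka's theorem and the restrictions to subvarieties that occur in the statement.
\end{abstract}

\maketitle

\section{Introduction}

Consider a reduced analytic space $X$ of pure dimension and a holomorphic function $f$ on $X$ with nowhere dense zero set. By a theorem of Herrera and Lieberman, \cite{HL}, the function $1/f$ extends to $X$ as a principal value current $[1/f]$. Iterating the passage from $[1/f]$ to its residue $\dbar[1/f]$, Coleff and Herrera, \cite{CH}, gave a meaning to products of several currents of these two kinds. All such products belong to the sheaf $\PM_X$ of \emph{pseudomeromorphic currents} from \cite{AW2, AS}. A section $\mu$ of this sheaf has a restriction $\1_V\mu$ to each analytic set $V$.

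\smallskip
The direct image $a=\pi_*(\omega[1/f])$ of a semi-meromorphic current under a modification $\pi\colon X'\to X$ is said to be \emph{almost semi-meromorphic}. There is a smallest analytic set $ZSS(a)$ outside which $a$ is smooth, and there the product $a\w\mu$ makes sense. The main result of Andersson and Wulcan in \cite{AW3}, which is Theorem~\ref{main} below, says that this product has exactly one pseudomeromorphic extension $T$ to $X$ with $\1_{ZSS(a)}T=0$. The case $a=[1/f]$ goes back to \cite[Proposition~2.1]{AW2}. Andersson and Samuelsson, \cite[Proposition~2.7]{AS}, treated the case when $\mu$ has the standard extension property, i.e., when its restrictions to all nowhere dense analytic sets vanish.

\smallskip
The proof in \cite{AW3}, the only one of the full statement that we know of, lifts $\mu$ to $X'$ by means of \cite[Proposition~1.2]{A2} and multiplies the lift by $[1/f]$ and $\omega$. The product is then identified by a regularization lemma based on \cite{LS}. The difficulty is that multiplication by $[1/f]$ destroys everything supported on the zero set of $f$, also over points where $a$ is smooth. One must therefore first remove all superfluous zeros of $f$. This is done in \cite[Lemma~4.7]{AW3}, using the dimension principle and a residue criterion from \cite{A1} for divisibility of smooth functions; cf.\ the comment in \cite[Section~2.3]{AW4}.

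\smallskip
Our aim is to give a proof in which none of these steps occurs. Locally $\mu$ is a sum of direct images $p_*\tau$ of elementary currents. We write
$$
\tau=R[1/t^m]\w\alpha,
$$
where $t^m$ is a monomial, $\alpha$ is a test form, and $R$ is a composition of residue operators $\1_H\dbar\1_{H^c}$ along coordinate hyperplanes $H$. Since $R$ is local and commutes up to sign with smooth forms, the current
\begin{equation}\label{idea}
\pm\, p_*\Big(R\Big[\frac{p^*a}{t^m}\Big]\w\alpha\Big)
\end{equation}
is an extension of $a\w p_*\tau$. The bracket in \eqref{idea} is just the direct image of a principal value current, and in a principal value superfluous zeros of $f$ cancel by themselves. Thus any representation of $a$ can be used, and $\mu$ is never lifted.

The ingredients have precedents. Taking residues one hypersurface at a time is the idea of \cite{CH}. For almost semi-meromorphic currents, the residue is expressed by a restriction of $\dbar a$ in \cite[Section~4.4]{AW3}, and its compatibility with smooth forms is noted by L\"ark\"ang, \cite[Section~2.3]{L}. We pull back $a$ as in the proof of \cite[Proposition~2.7]{AS}. What we add is the observation that \eqref{idea} reduces the theorem to elementary currents without residue factors.

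\smallskip
Section~\ref{pmsec} contains the definitions and the two results that we quote. The operator $R$ is studied in Section~\ref{ressec}, and the theorem is proved in Section~\ref{asmsec}.

\section{Pseudomeromorphic currents}\label{pmsec}

All spaces are reduced, of pure dimension, and countable at infinity. A \emph{modification} is a proper holomorphic map $\pi\colon X'\to X$ that is biholomorphic over the complement of an analytic set $A$, where $A$ and $\pi^{-1}A$ are nowhere dense.

For a complex variable $s$ and an integer $\ell\ge 0$, let $[1/s^\ell]$ be the value at $\lambda=0$ of the analytic continuation of $|s|^{2\lambda}/s^\ell$ from $\re\lambda\gg0$. Then $s[1/s^{\ell+1}]=[1/s^\ell]$, and $\dbar[1/s^\ell]$ is supported at the origin. For a monomial $s^\ell$ in several variables, $[1/s^\ell]$ denotes the tensor product of the one-variable currents.

Call a holomorphic function $g$ on a manifold \emph{locally monomial} if near each point $g=us^\ell$ in suitable coordinates $s$, with $u$ nonvanishing. Since $|u|^{2\lambda}$ is entire in $\lambda$ and equals $1$ at $\lambda=0$,
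\begin{equation}\label{pv}
\pv{g}:=\frac{|g|^{2\lambda}}{g}\Big|_{\lambda=0}=\frac1u\pv{s^\ell}.
\end{equation}
By means of local frames this applies to sections of line bundles as well. If a product $gh$ is locally monomial, then by unique factorization so are $g$ and $h$, in the same coordinates, and \eqref{pv} gives
\begin{equation}\label{cancel}
g\pv{gh}=\pv{h}.
\end{equation}
We use Hironaka's theorem, \cite{H}, in the following form; see \cite{BM, W} for analytic spaces.

\begin{thm}\label{hironaka}
Let $g$ be a holomorphic section, with nowhere dense zero set, of a line bundle over a space $\Gamma$. There is a modification $Y\to\Gamma$, with $Y$ smooth, such that the pullback of $g$ is locally monomial.
\end{thm}

\subsection{Definition and first properties}
An \emph{elementary current} in an open set $\U\subset\C^N_t$ is, up to numbering of the coordinates, a current
\begin{equation}\label{elem}
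\tau=\dbar\pv{t_1^{m_1}}\w\cdots\w\dbar\pv{t_k^{m_k}}\,\pv{t_{k+1}^{m_{k+1}}}\cdots\pv{t_r^{m_r}}\w\alpha,
\end{equation}
where $0\le k\le r\le N$, $m_j\geq1$, and $\alpha$ is a test form in $\U$. We write $t^m=t_1^{m_1}\cdots t_r^{m_r}$.

Call a map \emph{admissible} if it is a finite composition of modifications, projections $W\times Z\to W$, and open inclusions. Under each of these three types of maps, and hence under every admissible map, the preimage of a nowhere dense analytic set is nowhere dense. As in \cite{AS, AW3}, a current on $X$ is \emph{pseudomeromorphic} if it is locally a finite sum of currents $p_*\tau$, where $p\colon\U\to X$ is admissible and $\tau$ is elementary in $\U$.

These currents form a sheaf $\PM=\PM_X$. It is stable under $\dbar$, which commutes with $p_*$, and under multiplication by smooth forms $\beta$, because
\begin{equation}\label{proj}
\beta\w p_*\nu=p_*(p^*\beta\w\nu).
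\end{equation}
Moreover, if $p\colon W\to X$ is admissible and proper on the support of $\nu\in\PM(W)$, then $p_*\nu\in\PM(X)$. Indeed, using a cutoff function on $X$ we may take $\nu$ to have compact support. By a partition of unity and \eqref{proj} it is then a finite sum of currents $p'_*\tau'$, and each $p\circ p'$ is admissible.

\subsection{Restrictions to analytic sets}
The symbol $\1_V$ in Theorem~\ref{main} is defined by the following result, see \cite[Proposition~2.2]{AW2} and \cite[Section~2]{AS}.

\begin{prop}\label{restr}
Let $\nu\in\PM(X)$, and let $V\subset X$ be an analytic set, given locally as the zero set of a holomorphic tuple $h$. Locally, $\lambda\mapsto|h|^{2\lambda}\nu$ continues analytically from $\re\lambda\gg0$ to a half-plane $\re\lambda>-\epsilon$. The value
$$
\1_{V^c}\nu:=|h|^{2\lambda}\nu\big|_{\lambda=0}
$$
is pseudomeromorphic and independent of $h$.
\end{prop}

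One sets $\1_V\nu=\nu-\1_{V^c}\nu$. From the definition, $\1_V$ and $\1_{V^c}$ are linear sheaf maps that commute with multiplication by smooth forms, and $\1_{V^c}\nu=\nu$ outside $V$. If $\nu$ is supported on $V$, then $|h|^{2\lambda}\nu=0$ for $\re\lambda\gg0$, since $\nu$ locally has finite order. Hence
\begin{equation}\label{supp}
\1_V\nu=\nu\quad\text{if $\nu$ is supported on $V$.}
\end{equation}
For arbitrary $\nu$ we can apply \eqref{supp} to $\1_V\nu$, and we get
\begin{equation}\label{orth}
\1_V\1_{V^c}\nu=0.
\end{equation}

\section{Residue operators}\label{ressec}

Let $\U\subset\C^N_t$ be open and let $H_j=\{t_j=0\}$. Define sheaf maps $R_j\colon\PM_\U\to\PM_\U$ by
$$
R_j\nu=\1_{H_j}\dbar\big(\1_{H_j^c}\nu\big),
$$
and put $R=R_1\cdots R_k$, with $k$ as in \eqref{elem}. If $k=0$, then $R$ is the identity.

\begin{lma}\label{res}
(i) If $\beta$ is a smooth form of degree $d$ and $\nu$ is pseudomeromorphic, both in some open subset of $\U$, then in that set
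$$
R(\beta\w\nu)=(-1)^{kd}\beta\w R\nu.
$$

\noindent(ii) The elementary current \eqref{elem} equals $R[1/t^m]\w\alpha$.
\end{lma}

\begin{proof}
By the Leibniz rule,
$$
R_j(\beta\w\nu)=\dbar\beta\w\1_{H_j}\1_{H_j^c}\nu+(-1)^d\beta\w R_j\nu.
$$
The first term on the right is zero by \eqref{orth}, and (i) follows.

For (ii), let $\sigma$ be a product of principal value and residue factors in variables other than $t_j$. For $\re\lambda\gg0$ we have $|t_j|^{2\lambda}[1/t_j^{m_j}]=|t_j|^{2\lambda}/t_j^{m_j}$, so $\1_{H_j^c}$ fixes both $[1/t_j^{m_j}]\sigma$ and $[1/t_j^{m_j}]\dbar\sigma$. Together with \eqref{supp} this gives
$$
R_j\Big(\pv{t_j^{m_j}}\sigma\Big)
=\1_{H_j}\Big(\dbar\pv{t_j^{m_j}}\w\sigma+\pv{t_j^{m_j}}\dbar\sigma\Big)
=\dbar\pv{t_j^{m_j}}\w\sigma.
$$
Now start from $[1/t^m]$ and apply this for $j=k,k-1,\ldots,1$.
\end{proof}

\section{Almost semi-meromorphic currents}\label{asmsec}

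A current $a$ on $X$ is \emph{almost semi-meromorphic}, $a\in ASM(X)$, if
\begin{equation}\label{asm}
a=\pi_*\big(\omega[1/f]\big).
\end{equation}
Here $\pi\colon X'\to X$ is a modification, $f$ is a holomorphic section of a line bundle $L\to X'$ with nowhere dense zero set $Z(f)$, and $\omega$ is a smooth $L$-valued form. All we shall need about the principal value $\omega[1/f]$ is that it equals $\omega/f$ outside $Z(f)$. The smallest analytic set outside which $a$ is smooth is its \emph{Zariski singular support} $ZSS(a)$.

\subsection{Products with principal values}
We begin by constructing the bracket in \eqref{idea}.

\begin{lma}\label{base}
Let $a\in ASM(X)$ be smooth outside the analytic set $V$. Let $\U\subset\C^N_t$ be open, $p\colon\U\to X$ admissible, and $t^m$ a monomial. Then there is $b\in\PM(\U)$ such that
$$
b=p^*a\w[1/t^m]\quad\text{in }\ \U\setminus p^{-1}V.
$$
\end{lma}

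\begin{proof}
Take any representation \eqref{asm}. Choose a nowhere dense analytic set $A\subset X$, containing $X_{\mathrm{sing}}$ and $\pi(Z(f))$, such that $\pi$ is biholomorphic over $X\setminus A$. Then $p^{-1}A$ is nowhere dense in $\U$. The graph of $\pi^{-1}\circ p$ over $\U\setminus p^{-1}A$ is the difference of analytic sets
$$
\{(t,x')\in\U\times X';\ p(t)=\pi(x')\}\setminus(p^{-1}A\times X'),
$$
so its closure $\Gamma$ in $\U\times X'$ is analytic. Since $\pi$ is proper, the projection $\Gamma\to\U$ is proper, and thus a modification. Theorem~\ref{hironaka}, applied to the section $f(x')t^m$ on $\Gamma$, gives a manifold $Y$, a modification $\rho\colon Y\to\U$, and a holomorphic map $q\colon Y\to X'$, such that $\pi\circ q=p\circ\rho$ and $q^*f\cdot\rho^*t^m$ is locally monomial. Set
$$
b=\rho_*\gamma,\qquad \gamma=q^*\omega\,\pv{q^*f\cdot\rho^*t^m}.
$$
By \eqref{pv}, $\gamma$ is locally a smooth form times a current $[1/s^\ell]$. Hence $\gamma$ is pseudomeromorphic, and so is $b$ since $\rho$ is proper.

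Over $X\setminus(V\cup A)$ we have $\omega=f\pi^*a$, and therefore
$$
q^*\omega=q^*f\cdot\rho^*p^*a.
$$
Both sides are smooth in $Y\setminus\rho^{-1}p^{-1}V$ and $\rho^{-1}p^{-1}A$ is nowhere dense, so the equality holds in all of $Y\setminus\rho^{-1}p^{-1}V$. In this set \eqref{cancel} yields $\gamma=\rho^*p^*a\w[1/\rho^*t^m]$. Finally, $\rho_*[1/\rho^*t^m]=[1/t^m]$ by \eqref{pv}, since for $\re\lambda\gg0$ the direct image of $\rho^*(|t^m|^{2\lambda}/t^m)$ is $|t^m|^{2\lambda}/t^m$. The lemma now follows from \eqref{proj}.
\end{proof}

\subsection{Products with pseudomeromorphic currents}
The case $V=ZSS(a)$ of the following statement is \cite[Theorem~4.8]{AW3}.

\begin{thm}\label{main}
Let $a\in ASM(X)$ be smooth outside the analytic set $V\subset X$, and let $\mu\in\PM(X)$. Then exactly one $T\in\PM(X)$ satisfies
$$
T=a\w\mu\ \text{ in }X\setminus V,\qquad \1_VT=0.
$$
\end{thm}

\begin{proof}
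The difference of two solutions is supported on $V$ and annihilated by $\1_V$, so it vanishes by \eqref{supp}. The same is true in every open subset of $X$. Local solutions therefore glue, and existence is a local question.

It suffices to find some pseudomeromorphic extension $S$ of $a\w\mu$ across $V$, for then $T=\1_{V^c}S$ is a solution by \eqref{orth}. With $V$ fixed, this problem is additive in $a$ and in $\mu$. We may thus assume that $a$ has pure degree $d$ and that $\mu=p_*\tau$, where $p\colon\U\to X$ is admissible and $\tau$ is given by \eqref{elem}. Take $b$ from Lemma~\ref{base} and set
$$
S=(-1)^{kd}\,p_*(Rb\w\alpha).
$$
Since $Rb\w\alpha$ is pseudomeromorphic with compact support, $S\in\PM(X)$. In $\U\setminus p^{-1}V$ the form $p^*a$ is smooth, so there Lemma~\ref{res} gives
$$
(-1)^{kd}Rb\w\alpha
=(-1)^{kd}R\big(p^*a\w[1/t^m]\big)\w\alpha
=p^*a\w R[1/t^m]\w\alpha
=p^*a\w\tau.
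$$
By \eqref{proj}, $S=a\w p_*\tau=a\w\mu$ in $X\setminus V$.
\end{proof}

\begin{ex}
Let $X=\C$ and $\mu=\dbar[1/z]$. Represent $a=1$ as $\omega[1/f]$ with $\omega=f=z$. Multiplying $\mu$ by $[1/f]$ in the sense of \cite{AW2}, and then by $\omega$, gives $0$ instead of $\mu$. This is the obstacle described in the introduction. With the same representation our construction gives $b=z[1/z^2]=[1/z]$ and $S=Rb=\mu$.

If instead $a=[1/z]$ and $V=\{0\}$, then $b=[1/z^2]$ and $S=\dbar[1/z^2]$, whereas $T=\1_{V^c}S=0$. So the final restriction cannot be omitted.
\end{ex}

\begin{remark}
Since the theorem is local and $V$ may be larger than $ZSS(a)$, it also holds when $a$ is only locally almost semi-meromorphic or takes values in a holomorphic vector bundle. In the latter case one applies it, with the same $V$, to the components of $a$ in a local frame.
\end{remark}

\begin{thebibliography}{99}

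\bibitem{A1} \textsc{M.\ Andersson:} Ideals of smooth functions and residue currents. \textit{J. Funct. Anal.} \textbf{212} (2004), 76--88.

\bibitem{A2} \textsc{M.\ Andersson:} Pseudomeromorphic currents on subvarieties. \textit{Complex Var. Elliptic Equ.} \textbf{61} (2016), 1533--1540.

\bibitem{AS} \textsc{M.\ Andersson, H.\ Samuelsson:} A Dolbeault--Grothendieck lemma on complex spaces via Koppelman formulas. \textit{Invent. Math.} \textbf{190} (2012), 261--297.

\bibitem{AW2} \textsc{M.\ Andersson, E.\ Wulcan:} Decomposition of residue currents. \textit{J. Reine Angew. Math.} \textbf{638} (2010), 103--118.

\bibitem{AW3} \textsc{M.\ Andersson, E.\ Wulcan:} Direct images of semi-meromorphic currents. \textit{Ann. Inst. Fourier} \textbf{68} (2018), 875--900. arXiv:1411.4832.

\bibitem{AW4} \textsc{M.\ Andersson, E.\ Wulcan:} Regularity of pseudomeromorphic currents. arXiv:1703.01247.

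\bibitem{BM} \textsc{E.\ Bierstone, P.\ Milman:} Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant. \textit{Invent. Math.} \textbf{128} (1997), 207--302.

\bibitem{CH} \textsc{N.\ Coleff, M.\ Herrera:} \textit{Les courants r\'esiduels associ\'es \`a une forme m\'eromorphe.} Lecture Notes in Math. \textbf{633}, Springer, Berlin, 1978.

\bibitem{HL} \textsc{M.\ Herrera, D.\ Lieberman:} Residues and principal values on complex spaces. \textit{Math. Ann.} \textbf{194} (1971), 259--294.

\bibitem{H} \textsc{H.\ Hironaka:} Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II. \textit{Ann. of Math.} \textbf{79} (1964), 109--203, 205--326.

\bibitem{L} \textsc{R.\ L\"ark\"ang:} A comparison formula for residue currents. arXiv:1207.1279.

\bibitem{LS} \textsc{R.\ L\"ark\"ang, H.\ Samuelsson Kalm:} Various approaches to products of residue currents. \textit{J. Funct. Anal.} \textbf{264} (2013), 118--138.

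\bibitem{W} \textsc{J.\ W{\l}odarczyk:} Resolution of singularities of analytic spaces. \textit{Proceedings of G\"okova Geometry-Topology Conference 2008}, G\"okova, 2009, 31--63.

\end{thebibliography}

\end{document}
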